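\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=false]{hyperref}
\usepackage{parskip}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\title[A short proof of the Langevin approximation]{A Short Proof of the Langevin Approximation to Same Marginal Schr\"odinger Bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agarwal, Harchaoui, Mulcahy and Pal proved that the Schr\"odinger bridge from a density to itself at temperature $\eps$ is within $o(\eps^2)$, in symmetric relative entropy, of the two point law of the stationary Langevin diffusion. We give a short proof of their inequality and of this limit, under the same hypotheses. We compare the two processes on path space, where the symmetric relative entropy has an exact formula. The Fisher information deficit that enters the upper bound also gives a lower bound. Comparing the two replaces the compactness argument of the original proof and yields the rate $O(\eps^3)$. The expansions of the entropic Brenier map and of the associated Markov operators follow quickly, and no longer require semiconvexity.
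\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\cP_2(\R^d)$ for the probability measures on $\R^d$ with finite second moment, and identify a measure with its Lebesgue density when it has one. Let $H(\cdot|\cdot)$ be relative entropy, $I(\rho)=\E_\rho\|\nabla\log\rho\|^2$ the Fisher information, and $p_t$ the density of $N(0,t\Id)$. For $\rho=e^{-g}\in\cP_2(\R^d)$ and $\eps>0$, the \textbf{static Schr\"odinger bridge} $\pi_{\rho,\eps}$ is the coupling of $\rho$ with itself that minimizes $H(\cdot|\mu_{\rho,\eps})$, where $\mu_{\rho,\eps}(x,y)=\rho(x)p_\eps(x-y)$. Its \textbf{entropic Brenier map} is
\[
\cB_{\rho,\eps}(x)=\E_{\pi_{\rho,\eps}}[Y|X=x].
\]
A second coupling of $\rho$ with itself is the law $\ell_{\rho,\eps}$ of $(X_0,X_\eps)$ under the stationary Langevin diffusion
\begin{equation}\label{eq:sde}
dX_t=-\tfrac12\nabla g(X_t)\,dt+dB_t,\qquad X_0\sim\rho .
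\end{equation}

The main theorem of Agarwal, Harchaoui, Mulcahy and Pal \cite[Theorem 1]{AHMP25} compares these couplings. Let $(\rho^\eps_s,\ s\in[0,1])$ be the entropic interpolation from $\rho$ to itself, recalled in Section \ref{sec:prelim}, and put
\begin{equation}\label{eq:defs}
\cU=\tfrac18\|\nabla g\|^2-\tfrac14\Delta g,\qquad
D_\eps=I(\rho)-\int_0^1I(\rho_s^\eps)\,ds,\qquad
\Gamma_\eps=\int_0^1\E_{\rho_s^\eps}\|\nabla\cU\|^2\,ds .
\end{equation}
Their theorem says that, under parts (1) and (3) of Assumption \ref{ass} below,
\begin{equation}\label{eq:ahmp}
H(\ell_{\rho,\eps}|\pi_{\rho,\eps})+H(\pi_{\rho,\eps}|\ell_{\rho,\eps})\le\tfrac12\eps^2D_\eps^{1/2}\Gamma_\eps^{1/2},
\end{equation}
and that the left side is $o(\eps^2)$ when part (2) holds as well.

We prove this by working with whole paths. Let $Q$ and $S$ be the laws on the time interval $[0,\eps]$ of the Langevin diffusion and of the dynamic Schr\"odinger bridge. The proof is the chain
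\begin{equation}\label{eq:chain}
\frac\eps8D_\eps\ \le\ H(Q|S)+H(S|Q)\ =\ \eps\int_0^1\big(\E_{\rho_s^\eps}\cU-\E_\rho\cU\big)\,ds\ \le\ \frac{\eps^2}4D_\eps^{1/2}\Gamma_\eps^{1/2}.
\end{equation}
The equality is read off from the densities of $Q$ and $S$. The lower bound is Girsanov's formula combined with the parallelogram law, and the upper bound is Cauchy--Schwarz. Passing to the endpoints gives \eqref{eq:ahmp}. The two ends of \eqref{eq:chain} also force $D_\eps\le4\eps^2\Gamma_\eps$. This gives the limit with no further argument, and supplies the quantitative bound that is asked for after Theorem 1 in \cite{AHMP25}.

The three applications in \cite[Theorems 2--4]{AHMP25} become short as well. In particular, $\eps D_\eps^{1/2}$ equals, up to a universal factor, the $L^2(\rho)$ error in the expansion $\cB_{\rho,\eps}\approx\Id+\frac\eps2\nabla\log\rho$. This error is therefore $O(\eps^2)$.

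\textbf{Discussion of earlier work.}
The proof in \cite{AHMP25} compares the static couplings. It expands a Brownian bridge functional in the Langevin transition density and bounds the leading term and the remainder separately. It then uses the entropic Benamou--Brenier formula \cite{GLR17}. To show that $D_\eps\to0$, it uses the small noise convergence of Schr\"odinger bridges and lower semicontinuity of the Fisher information. Its applications also need a Talagrand inequality for the Langevin kernel. None of these tools is needed here. Mulcahy and Pal extend the $o(\eps^2)$ estimate to manifolds by a similar scheme \cite{MP25}, and treat unequal, strongly log-concave marginals with error $o(\eps)$ in \cite{MP26}. Earlier work on the appearance of the score function $\nabla\log\rho$ includes \cite{SABP22,Mor24}.

Two ideas in our proof come from \cite{AHMP25}: the potentials cancel in the symmetric relative entropy, and the change in the mean of $\cU$ can be estimated through the continuity equation. The cancellation is used on path space in \cite{Mul26}, at large temperature. The Pythagorean identity in Step 1 goes back to Csisz\'ar \cite{Csi75}, and a path space version is used in \cite{MP26}. The splitting of the drift in Step 2 is that of Nelson \cite{Nel67} and F\"ollmer \cite{Fol85}. It is also the computation behind the entropic Benamou--Brenier formula \cite{CGP16,GLR17}, and for equal marginals the part we need takes a few lines. The conserved energy used in Section \ref{sec:brenier} is known under other hypotheses \cite{GLRT20,CT21}, and we prove its conservation directly. To our knowledge, the two-sided estimate \eqref{eq:chain} and the resulting rates are new.

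\textbf{Outline of the paper.}
Section \ref{sec:prelim} states the three standard facts on which the proof rests and fixes notation. Section \ref{sec:main} proves the main theorem. Section \ref{sec:brenier} derives the applications.

\section{Preliminaries}\label{sec:prelim}

Fix $\eps>0$ and a density $\rho=e^{-g}$ satisfying parts (1) and (3) of Assumption \ref{ass}. Let $(\omega_t)$ be the coordinate process on $\Omega=C([0,\eps];\R^d)$, with its natural filtration $(\mathcal F_t)$. Let $W$ be the law of Brownian motion with $\omega_0\sim\rho$, and write $P_tf=p_t*f$.

\textbf{Girsanov's formula.}
Say that a law $P$ on $\Omega$ has drift $\beta\in C^1([0,\eps)\times\R^d;\R^d)$ if, under $P$, $\omega_0\sim\rho$ and $\omega_t-\omega_0-\int_0^t\beta_s(\omega_s)ds$ is an $(\mathcal F_t)$-Brownian motion on $[0,\eps)$. If $P$ and $P'$ have drifts $\beta$ and $\beta'$, then
\begin{equation}\label{eq:girsanov}
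H(P|P')=\frac12\int_0^\eps\E_P\|\beta_t(\omega_t)-\beta'_t(\omega_t)\|^2\,dt\in[0,\infty];
\end{equation}
see \cite{Fol85,Leo12}. No integrability hypothesis is needed. Indeed, Girsanov's theorem for bounded Lipschitz drifts gives the formula up to the stopping time $\inf\{t:\|\omega_t\|\ge n\}\wedge(1-\frac1n)\eps$. The stopped $\sigma$-fields generate the Borel $\sigma$-field of $\Omega$, so both sides increase to those of \eqref{eq:girsanov} as $n\to\infty$.

\textbf{The Langevin diffusion.}
When $g\in C^2$ tends to infinity and $\cU$ is bounded below, the solution of \eqref{eq:sde} does not explode and is stationary. Its law $Q$ on $\Omega$ has drift $\frac12\nabla\log\rho$ and satisfies
\begin{equation}\label{eq:dQ}
\log\frac{dQ}{dW}=\frac12g(\omega_0)-\frac12g(\omega_\eps)-\int_0^\eps\cU(\omega_t)\,dt;
\end{equation}
see \cite[Section 2.2, in particular Theorem 2.2.19 and Lemma 2.2.21]{Roy07}. Let $(G_t)$ be its semigroup on $L^2(\rho)$. The generator is $L=\frac12\Delta-\frac12\nabla g\cdot\nabla$, with domain $\mathcal D(L)$.

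\textbf{The Schr\"odinger bridge.}
When $\rho\in\cP_2(\R^d)$ is positive and has finite entropy, there is a measurable $a:\R^d\to(0,\infty)$ with
\[
\pi_{\rho,\eps}(x,y)=a(x)a(y)p_\eps(x-y);
\]
see \cite[Theorem 2.8]{Leo14}. The two factors can be taken equal because the minimizer is unique, and hence symmetric.

We record the elementary consequences of this formula. Put $u_t=P_ta$ and $u_0=a$. Since $\int u_{\eps/2}^2=\int a\,u_\eps=1$, Cauchy--Schwarz shows that $u_t=P_{t-\eps/2}u_{\eps/2}$ is bounded for each $t>\eps/2$. So $a$ is integrable against every Gaussian, and $u$ is a smooth positive solution of $\partial_tu=\frac12\Delta u$ for $t>0$. The marginal constraint reads $a\,u_\eps=\rho$. We change $a$ on a null set so that it holds everywhere, and then $a\in C^3$. From $\|x-y\|^2\le2\|x\|^2+2\|y\|^2$ we get $u_\eps(x)\ge c\,e^{-\|x\|^2/\eps}$ for some $c>0$. Hence $\log u_\eps$ and $\log a=-g-\log u_\eps$ belong to $L^1(\rho)$, as $g$ does.

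The \textbf{dynamic Schr\"odinger bridge} is the law $S$ on $\Omega$ given by
\begin{equation}\label{eq:dS}
\log\frac{dS}{dW}=\log a(\omega_\eps)-\log u_\eps(\omega_0).
\end{equation}
Under $S$ the endpoints have law $\pi_{\rho,\eps}$ and are joined by a Brownian bridge. The density of $S$ on $\mathcal F_t$ is $u_{\eps-t}(\omega_t)/u_\eps(\omega_0)$. It follows that $S$ has drift $\nabla\log u_{\eps-t}$ (Doob's transform) and that $\omega_t$ has law $\rho_t=u_tu_{\eps-t}$. The \textbf{entropic interpolation} in \eqref{eq:defs} is $\rho_s^\eps=\rho_{\eps s}$. Define
\[
v_t=\frac12\nabla\log\frac{u_{\eps-t}}{u_t},\qquad V_\eps=\frac1\eps\int_0^\eps\E_{\rho_t}\|v_t\|^2\,dt .
\]
Then
\begin{equation}\label{eq:parity}
\nabla\log u_{\eps-t}=\tfrac12\nabla\log\rho_t+v_t,\qquad\rho_{\eps-t}=\rho_t,\qquad v_{\eps-t}=-v_t,
\end{equation}
and for $0<t<\eps$ the heat equation gives
\begin{equation}\label{eq:continuity}
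\partial_t\rho_t=\tfrac12\nabla\cdot(u_{\eps-t}\nabla u_t-u_t\nabla u_{\eps-t})=-\nabla\cdot(\rho_tv_t).
\end{equation}

\section{Comparison of the Schr\"odinger Bridge with the Langevin Diffusion}\label{sec:main}

The hypotheses are those of \cite[Assumption 1]{AHMP25}, with the same numbering.

\begin{assumption}\label{ass}
The density $\rho=e^{-g}$ has the following properties.
\begin{itemize}
\item[(1)] It is subexponential, $g\in C^3(\R^d)$ tends to infinity at infinity, and $\inf\cU>-\infty$.
\item[(2)] $\|\nabla\cU(x)\|^2\le C(1+\|x\|^n)$ for some $C>0$, some $n\ge1$ and all $x$.
\item[(3)] Its entropy $\int\rho\log\rho$ and its Fisher information $I(\rho)$ are finite.
\end{itemize}
\end{assumption}

Without part (2), $\Gamma_\eps$ may be infinite. We use the convention $0\cdot\infty=0$.

\begin{theorem}\label{thm:main}
Let $\rho$ satisfy Assumption \ref{ass}(1,3). For every $\eps>0$ we have $0\le D_\eps\le4\eps^2\Gamma_\eps$ and
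\begin{equation}\label{eq:main}
H(\ell_{\rho,\eps}|\pi_{\rho,\eps})+H(\pi_{\rho,\eps}|\ell_{\rho,\eps})\ \le\ H(Q|S)+H(S|Q)\ \le\ \tfrac14\eps^2D_\eps^{1/2}\Gamma_\eps^{1/2}\ \le\ \tfrac12\eps^3\Gamma_\eps .
\end{equation}
If Assumption \ref{ass}(2) also holds, then $\sup_{0<\eps\le1}\Gamma_\eps<\infty$. In that case every term of \eqref{eq:main} is $O(\eps^3)$, and in particular $o(\eps^2)$.
\end{theorem}

The order $\eps^3$ is optimal on path space. For $\rho=N(0,1)$ the bridge has correlation $\frac12(\sqrt{4+\eps^2}-\eps)$ by \cite{JMPC20}, so $\rho_s^\eps$ has variance $1+s(1-s)(\sqrt{4+\eps^2}-2)$. Since $\cU(x)=x^2/8-1/4$, the equality in \eqref{eq:chain} gives $H(Q|S)+H(S|Q)\sim\eps^3/192$. For the static couplings in this example the true order is $\eps^4$, as computed in \cite{AHMP25}. Our argument does not recover that extra power.

\begin{proof}[Proof of Theorem \ref{thm:main}]
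Put $J=H(Q|S)+H(S|Q)$. The first inequality in \eqref{eq:main} holds because relative entropy decreases under the map $\omega\mapsto(\omega_0,\omega_\eps)$.

\textbf{Step 1: an exact formula for $J$.}
Under both $Q$ and $S$, each endpoint has law $\rho$. So \eqref{eq:dS} has the same finite mean $H(S|W)$ under both laws, and $g(\omega_0)-g(\omega_\eps)$ has mean zero under both. Taking expectations in \eqref{eq:dQ}, and in the difference of \eqref{eq:dQ} and \eqref{eq:dS}, gives
\begin{equation}\label{eq:three}
\begin{gathered}
H(Q|W)=-\eps\,\E_\rho\cU,\qquad H(Q|S)=H(Q|W)-H(S|W),\\
H(S|Q)=H(S|W)+\int_0^\eps\E_{\rho_t}\cU\,dt .
\end{gathered}
\end{equation}
These expectations exist because $\cU$ is bounded below, and $\E_\rho\cU$ is finite because $H(Q|W)\ge0$. Therefore
\begin{equation}\label{eq:J}
J=\int_0^\eps\big(\E_{\rho_t}\cU-\E_\rho\cU\big)\,dt .
\end{equation}

\textbf{Step 2: the lower bound.}
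Let $P$ be a law with a time independent drift $\gamma$. By \eqref{eq:girsanov} and \eqref{eq:parity},
\[
H(S|P)=\frac12\int_0^\eps\E_{\rho_t}\big\|\tfrac12\nabla\log\rho_t-\gamma+v_t\big\|^2dt .
\]
The substitution $t\mapsto\eps-t$ changes only the sign of $v_t$. Averaging the two expressions and using the parallelogram law gives
\[
H(S|P)=\frac12\int_0^\eps\E_{\rho_t}\big\|\tfrac12\nabla\log\rho_t-\gamma\big\|^2dt+\frac\eps2V_\eps .
\]
For $P=W$ this says that $H(S|W)=\frac\eps8(I(\rho)-D_\eps)+\frac\eps2V_\eps$, so $D_\eps$ and $V_\eps$ are finite. Also $H(Q|W)=\frac\eps8I(\rho)$ by \eqref{eq:girsanov}. The second identity in \eqref{eq:three} and the case $P=Q$ now give
\[
H(Q|S)=\frac\eps8D_\eps-\frac\eps2V_\eps,\qquad H(S|Q)\ge\frac\eps2V_\eps .
\]
Using $H(Q|S)\ge0$, and then adding the two relations, we obtain
\begin{equation}\label{eq:lower}
4V_\eps\le D_\eps,\qquad\frac\eps8D_\eps\le J .
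\end{equation}

\textbf{Step 3: the upper bound.}
Let $f$ be Lipschitz with compact support, and put $F(t)=\E_{\rho_t}f=\E_Sf(\omega_t)$. Then $F$ is continuous, $F(0)=F(\eps)=\E_\rho f$, and $F'(t)=\E_{\rho_t}[\nabla f\cdot v_t]$ on $(0,\eps)$ by \eqref{eq:continuity}. Since $F$ returns to its initial value, Cauchy--Schwarz gives, for every $t$,
\[
\E_{\rho_t}f-\E_\rho f\le\frac12\int_0^\eps|F'(r)|\,dr\le\frac\eps2V_\eps^{1/2}\Big(\frac1\eps\int_0^\eps\E_{\rho_r}\|\nabla f\|^2dr\Big)^{1/2}.
\]
Apply this to $f_k(x)=\min\{\cU(x)-\inf\cU,\ (k-\|x\|/k)_+\}$. These functions increase to $\cU-\inf\cU$ and satisfy $\|\nabla f_k\|\le\|\nabla\cU\|+1/k$ almost everywhere, so the last factor is at most $\Gamma_\eps^{1/2}+1/k$. By monotone convergence, $\E_{\rho_t}\cU-\E_\rho\cU\le\frac\eps2V_\eps^{1/2}\Gamma_\eps^{1/2}$. Inserting this in \eqref{eq:J} and using \eqref{eq:lower}, we get
\[
\frac\eps8D_\eps\le J\le\frac{\eps^2}4D_\eps^{1/2}\Gamma_\eps^{1/2}.
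\]
As $0\le D_\eps<\infty$, it follows that $D_\eps\le4\eps^2\Gamma_\eps$. This proves \eqref{eq:main}.

Finally, $\rho_s^\eps$ is the law of $(1-s)X+sY+\sqrt{\eps s(1-s)}\,Z$, where $(X,Y)\sim\pi_{\rho,\eps}$ and $Z$ is an independent standard Gaussian. Under Assumption \ref{ass}(2), Minkowski's inequality gives
\begin{equation}\label{eq:Gamma}
\Gamma_\eps\le C\Big(1+\big[(\E_\rho\|X\|^n)^{1/n}+\sqrt\eps\,(\E\|Z\|^n)^{1/n}\big]^n\Big).
\end{equation}
This is bounded for $\eps\le1$, because a subexponential law has all moments.
\end{proof}

\textbf{The Schr\"odinger cost.}
The same computation sharpens the error $o(\eps^2)$ in \cite[Corollary 1]{AHMP25}.

\begin{corollary}
Under Assumption \ref{ass}(1,3), $\ 0\le\frac\eps8I(\rho)-H(\pi_{\rho,\eps}|\mu_{\rho,\eps})\le\frac12\eps^3\Gamma_\eps$.
\end{corollary}

\begin{proof}
The density $dS/dW$ depends only on the endpoints, so $H(\pi_{\rho,\eps}|\mu_{\rho,\eps})=H(S|W)$. By \eqref{eq:three}, the difference in question is $H(Q|S)$.
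\end{proof}

\section{Small Temperature Expansion of the Entropic Brenier Map}\label{sec:brenier}

The following three theorems contain Theorems 2, 3 and 4 of \cite{AHMP25}. Those results also assume that $g$ is semiconvex and that $\nabla^2g\in L^2(\rho)$, or the analogous conditions for the measure $\sigma$ below. Neither condition is used here. The proofs are in Section \ref{sec:proofs}.

\begin{theorem}\label{thm:score}
Let $\rho$ satisfy Assumption \ref{ass}(1,3). For every $\eps>0$,
\[
\frac\eps2D_\eps^{1/2}\ \le\ \Big\|\cB_{\rho,\eps}-\Id-\frac\eps2\nabla\log\rho\Big\|_{L^2(\rho)}\ \le\ \frac\eps{\sqrt2}D_\eps^{1/2}\ \le\ \sqrt2\,\eps^2\Gamma_\eps^{1/2}.
\]
If Assumption \ref{ass}(2) also holds, then $\eps^{-1}(\cB_{\rho,\eps}-\Id)\to\frac12\nabla\log\rho$ in $L^2(\rho)$, with error $O(\eps)$.
\end{theorem}

Since $D_\eps\le I(\rho)$, this implies the bound $K\eps(D_\eps^{1/4}+\eps^{1/2})$ of \cite[Theorem 2]{AHMP25}. The entropic potential of that paper is $f_\eps=-\eps\log u_\eps$, and $\nabla f_\eps=\Id-\cB_{\rho,\eps}$. Hence $\eps^{-1}\nabla f_\eps\to-\frac12\nabla\log\rho$ in $L^2(\rho)$ as well.

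Next, consider the Markov operators $T_\eps\xi(x)=\E_{\pi_{\rho,\eps}}[\xi(Y)|X=x]$.

\begin{theorem}\label{thm:generator}
Let $\rho$ satisfy Assumption \ref{ass}. For every $\xi\in\mathcal D(L)\cap L^6(\rho)$, and in particular for every Lipschitz $\xi\in\mathcal D(L)$, we have $\eps^{-1}(T_\eps\xi-\xi)\to L\xi$ in $L^2(\rho)$ as $\eps\downarrow0$.
\end{theorem}

The last result approximates an explicit Euler step in the Wasserstein distance $\mathbb W_2$. We write $\Gamma_\eps(\sigma)$ for the quantity in \eqref{eq:defs} computed from $\sigma$.

\begin{theorem}\label{thm:euler}
Let $\theta\ne0$, and let $\sigma\propto e^{2\theta\psi}$ be a probability density satisfying Assumption \ref{ass}(1,3). If $\rho$ is any probability density with $\rho\le\chi\sigma$ for a constant $\chi$, then
\[
\mathbb W_2\Big(\big((1-\theta^{-1})\Id+\theta^{-1}\cB_{\sigma,\eps}\big)_\#\rho,\ (\Id+\eps\nabla\psi)_\#\rho\Big)\le\frac{\sqrt{2\chi}}{|\theta|}\,\eps^2\,\Gamma_\eps(\sigma)^{1/2}.
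\]
\end{theorem}

In \cite[Theorem 4]{AHMP25}, $\psi$ and $\theta$ vary with $\eps$. The hypotheses there keep $\chi$, $|\theta|^{-1}$, the subexponential norm of $\sigma$ and the constants in Assumption \ref{ass}(2) bounded as $\eps\downarrow0$. By \eqref{eq:Gamma}, the right side above is then $O(\eps^2)$, which implies the estimate stated there.

\subsection{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:score}]
Differentiating $u_\eps=p_\eps*a$ gives $\cB_{\rho,\eps}=\Id+\eps\nabla\log u_\eps$. So, by \eqref{eq:parity} at $t=0$,
\[
\cB_{\rho,\eps}-\Id-\frac\eps2\nabla\log\rho=\eps v_0 .
\]
We compute the norm of $v_0$ by conservation of energy.

By Jensen's inequality $\cB_{\rho,\eps}\in L^2(\rho)$. Hence $\nabla\log u_\eps$, $v_0$ and $b:=\nabla\log a=\nabla\log\rho-\nabla\log u_\eps$ all lie in $L^2(\rho)$. Let $0<t\le\eps$. Since $\int a\,P_\eps\|\nabla a\|=\E_\rho\|b\|<\infty$ and $p_t\le(\eps/t)^{d/2}p_\eps$, the function $P_t\|\nabla a\|$ is finite almost everywhere. Wherever it is finite, integration by parts gives $\nabla u_t=P_t\nabla a$. Therefore, for every $t\in[0,\eps]$,
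\[
\int\nabla u_t\cdot\nabla u_{\eps-t}\,dx=\iint\nabla a(x)\cdot\nabla a(y)\,p_\eps(x-y)\,dx\,dy=\E_{\pi_{\rho,\eps}}[b(X)\cdot b(Y)].
\]
Fubini's theorem applies here because $b\in L^2(\rho)$. The integrand on the left equals $(\frac14\|\nabla\log\rho_t\|^2-\|v_t\|^2)\rho_t$, and the right side does not depend on $t$. Equating the value at $t=0$ with the average over $[0,\eps]$ gives
\[
\tfrac14I(\rho)-\E_\rho\|v_0\|^2=\tfrac14\big(I(\rho)-D_\eps\big)-V_\eps .
\]
Thus $\E_\rho\|v_0\|^2=\frac14D_\eps+V_\eps$, which lies between $\frac14D_\eps$ and $\frac12D_\eps$ by \eqref{eq:lower}. The remaining claims follow from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generator}]
Since $\xi\in\mathcal D(L)$, it suffices to show that $\|(T_\eps-G_\eps)\xi\|_{L^2(\rho)}=o(\eps)$. Let $\zeta$ be bounded. Pinsker's inequality for the conditional laws given $X$, the chain rule for relative entropy and Theorem \ref{thm:main} give
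\[
\|(T_\eps-G_\eps)\zeta\|_{L^2(\rho)}^2\le2\|\zeta\|_\infty^2H(\pi_{\rho,\eps}|\ell_{\rho,\eps})\le\|\zeta\|_\infty^2\,\eps^3\Gamma_\eps .
\]
Fix $\delta>0$, put $R=\delta\eps^{-1/2}$, and take $\zeta=\xi\mathbf 1_{\{|\xi|\le R\}}$. The operators $T_\eps$ and $G_\eps$ are contractions of $L^2(\rho)$, and $|\xi-\zeta|\le R^{-2}|\xi|^3\mathbf 1_{\{|\xi|>R\}}$. Hence
\[
\frac1\eps\|(T_\eps-G_\eps)\xi\|_{L^2(\rho)}\le\delta\,\Gamma_\eps^{1/2}+\frac2{\delta^2}\Big(\E_\rho\big[\xi^6\mathbf 1_{\{|\xi|>R\}}\big]\Big)^{1/2}.
\]
Let $\eps\downarrow0$ and then $\delta\downarrow0$. Lipschitz functions belong to $L^6(\rho)$ because $\rho$ has all moments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
Since $\frac12\nabla\log\sigma=\theta\nabla\psi$, the two maps differ by $\theta^{-1}(\cB_{\sigma,\eps}-\Id-\frac\eps2\nabla\log\sigma)$. The Wasserstein distance is at most the $L^2(\rho)$ norm of this difference, which is at most $\sqrt\chi$ times its $L^2(\sigma)$ norm. Now apply Theorem \ref{thm:score} to $\sigma$.
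\end{proof}

\end{document}
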